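\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\conv}{conv}
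\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\title[Equations of toric varieties]{Mixed volumes and the weak Eisenbud--Goto inequality for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak form of the Eisenbud--Goto conjecture predicts that the ideal of a projective toric variety $X$ is generated in degrees at most $\deg X$.

In this paper, we bound the degree of a minimal generator $x^u-x^v$ by mixed volumes of the polytopes spanned by its two monomials. This gives the conjectured bound $\deg X$ when the two polytopes meet in a single point, when one monomial involves at most two variables, and more generally when the support of one monomial meets every edge of their convex hull. Nothing is assumed on the dimension, the codimension, the singularities, or the characteristic. We do not prove the conjecture in full.
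\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^r$ be a nondegenerate projective variety with homogeneous ideal $I_X$. We write $\reg X$ for the Castelnuovo--Mumford regularity of $I_X$, and $\maxdeg X$ for the top degree of its minimal generators, so that $\maxdeg X\leq\reg X$. In 1984, Eisenbud and Goto conjectured that
\[
\reg X\leq\deg X-\codim X+1
\]
(\cite{EG}). The inequality holds for curves (\cite{GLP}) and for smooth complex surfaces (\cite{L}). In 2018, McCullough and Peeva showed that it is false in general (\cite{MP}).

Later, Han and Kwak found surfaces in $\PP^4$ for which even the weak inequality
\begin{equation}\label{weak}
\maxdeg X\leq\deg X
\end{equation}
fails (\cite{HK}). Their main examples are projections of toric surfaces from a single point. They point out that for toric varieties themselves \eqref{weak} is undecided, a problem that goes back at least to Sturmfels (\cite[\S4]{S}).

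For toric varieties, the Eisenbud--Goto inequality was proved in codimension two by Peeva and Sturmfels (\cite{PS}). It is also known for simplicial semigroup rings that have an isolated singularity (\cite{HH}) or are seminormal (\cite{N}), and an analogue for the normalization is proved in \cite{HKN}. For an arbitrary toric variety, Sturmfels showed that $\maxdeg X\leq\codim X\cdot\deg X$ (\cite[\S4]{S}). Recently, Caviglia and Hilmer obtained $\reg X\leq d^d(d-1)$, where $d=\deg X$ (\cite{CH}).

Here we place no restriction on the toric variety and look at the shape of each equation instead. Let $X$ be given by a finite set $\cA$ of lattice points, with one variable $x_a$ for each $a\in\cA$. The ideal $I_X$ is minimally generated by binomials. For such a generator $f=x^u-x^v$, set
\[
P_u=\conv(\supp u),\qquad P_v=\conv(\supp v),\qquad Q=\conv(P_u\cup P_v).
\]
Let $m=\dim Q$. Let $V_i$ be the normalized mixed volume of $i$ copies of $P_u$ and $m-i$ copies of $P_v$, as defined in 2.2. These numbers satisfy
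\[
V_i\leq\Vol Q\leq\deg X.
\]
Finally, let $p$ be the largest dimension of a face of $Q$ containing no point of $\supp v$. The empty face has dimension $-1$.

\begin{thmintro}
Let $X$ be a projective toric variety and $f=x^u-x^v$ a minimal generator of $I_X$. Then
\[
\deg f\leq\max\{\Vol Q,\ V_1+\cdots+V_{p+1}\}.
\]
\end{thmintro}

If at most one term of the sum is nonzero, this is the bound predicted by \eqref{weak}. Counting the nonzero terms gives the following.

\begin{thmintro}
Let $X$ be a projective toric variety and $f=x^u-x^v$ a minimal generator of $I_X$. Then $\deg f\leq\deg X$ in each of the following cases:
\begin{enumerate}
\item every edge of $Q$ contains a point of $\supp v$;
\item $x^u$ involves at most two variables, or more generally $\dim P_u\leq1$;
\item $P_u\cap P_v$ is a single point.
\end{enumerate}
In general, $\deg f\leq(1+\dim(P_u\cap P_v))\deg X$.
\end{thmintro}

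The roles of $u$ and $v$ may be interchanged. Thus a counterexample to \eqref{weak} needs two disjoint edges of $Q$, one avoiding $\supp v$ and the other avoiding $\supp u$. We have not been able to exclude all such generators, so our results fall short of \eqref{weak} itself.

The proof uses a set of $\Vol Q$ points, obtained from the Cayley polytope of $P_u$ and $P_v$. We match these points with distinct factors of $x^u$, and the matching defines a self-map of the set. Any cycle of this map yields a binomial of lower degree that rewrites $x^u$ using a variable of $x^v$. The mixed volumes enter in the verification of Hall's condition.

The counting of points in parallelepipeds is in the spirit of Gomory's group relaxation (\cite{G}), and of the pigeonhole argument for monomial curves in \cite{DGS}. The passage from Cayley polytopes to mixed volumes is the Cayley trick (\cite{HRS}). The matching can be viewed as a combinatorial counterpart of Brownawell's prime power Nullstellensatz (\cite{B}).

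Throughout, $\KK$ is an algebraically closed field of any characteristic, and toric varieties need not be normal.

\section{Preliminaries}

\noindent\textit{2.1.} \textbf{Toric ideals.}
Let $\cA\subseteq\{1\}\times\ZZ^n$ be a finite set. Let $S=\KK[x_a\mid a\in\cA]$, with homogeneous maximal ideal $\mm$. For $w\in\RR^{\cA}$, we write
\[
|w|=\sum_a w_a,\qquad \pi(w)=\sum_a w_a\,a.
\]
The toric variety $X$ of $\cA$ is defined by
\[
I_X=(x^u-x^v\mid u,v\in\NN^{\cA},\ \pi(u)=\pi(v)).
\]
This ideal is prime and contains no variable. It is homogeneous, since $|w|$ is the first coordinate of $\pi(w)$.

By a \emph{minimal generator} we mean a binomial $x^u-x^v\in I_X\setminus\mm I_X$. An element of $I_X$ that is divisible by a variable lies in $\mm I_X$. Hence the two monomials of a minimal generator have disjoint supports.

\begin{conjecture}[{\cite[\S4]{S}, \cite[Conjecture 2.1]{HK}}]\label{conj}
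Every projective toric variety $X$ satisfies $\maxdeg X\leq\deg X$.
\end{conjecture}

Let $\cB\subseteq\cA$ be nonempty, and let $\ZZ\cB$ be the lattice it generates, of rank $m+1$. We normalize the volume $\Vol_{\cB}$ on the affine span of $\cB$ so that a simplex with vertices $b_0,\dots,b_m$ has volume $|\det(b_0,\dots,b_m)|$. The determinant is computed in a basis of $\ZZ\cB$. Kushnirenko's theorem (\cite{K}) gives $\deg X=\Vol_{\cA}(\conv\cA)$.

\begin{lem}\label{monotone}
For every nonempty $\cB\subseteq\cA$, we have $\Vol_{\cB}(\conv\cB)\leq\deg X$.
\end{lem}

\begin{proof}
It suffices to see that adding one point $a$ to $\cB$ does not decrease the left side. If $a\notin\RR\cB$, the new lattice is $\ZZ\cB\oplus\ZZ a$, and the new polytope is a pyramid with the same normalized volume. If $a\in\RR\cB$, the polytope can only grow, and the volume form is multiplied by the index $[\ZZ\cB+\ZZ a:\ZZ\cB]$.
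\end{proof}

\noindent\textit{2.2.} \textbf{Mixed volumes and Cayley polytopes.}
From now on, fix a minimal generator $f=x^u-x^v$ of degree $D$. Put
\[
\cB=\supp u\sqcup\supp v,\qquad M=\ZZ\cB,\qquad \Vol=\Vol_{\cB}.
\]
Then $Q=\conv\cB$ has dimension $m\geq1$, and $M$ has rank $m+1$. We call the points of $\supp u$ \emph{red} and those of $\supp v$ \emph{blue}.

The mixed volumes $V_0,\dots,V_m$ are defined by
\begin{equation}\label{mixed}
\Vol(tP_u+(1-t)P_v)=\sum_{i=0}^m\binom mi V_i\,t^i(1-t)^{m-i}\qquad(0\leq t\leq1).
\end{equation}
Mixed volumes are nonnegative and monotone in each argument. They vanish when a body is repeated more often than its dimension (\cite[\S5.1]{Sch}). Therefore
\begin{equation}\label{Vfacts}
0\leq V_i\leq\Vol Q,\qquad\text{and}\qquad V_i=0\ \text{ if } i<m-\dim P_v.
\end{equation}

Let $\omega(b)=1$ for red $b$ and $\omega(b)=0$ for blue $b$. For $w\in\RR^{\cB}$, put $\omega(w)=\sum_b w_b\,\omega(b)$. We lift each $b\in\cB$ to $\hat b=(b,\omega(b))\in M\oplus\ZZ$ and call the last coordinate the \emph{height}. The \emph{Cayley polytope} is
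\[
\widehat Q=\conv\{\hat b\mid b\in\cB\}.
\]
Since $\pi(u)=\pi(v)$ while $\omega(u)=D\neq0=\omega(v)$, no linear function on $M_{\RR}$ restricts to $\omega$. Hence $\dim\widehat Q=m+1$. We measure simplices in $\widehat Q$ by determinants with respect to $M\oplus\ZZ$.

A \emph{dissection} of a polytope is a covering by finitely many full-dimensional simplices contained in it, with disjoint interiors. We need the following standard form of the Cayley trick.

\begin{lem}\label{cayley}
Take a dissection of $\widehat Q$ whose simplices have their vertices among the points $\hat b$. Then the simplices with exactly $i+1$ vertices of height one have total volume $V_i$.
\end{lem}

\begin{proof}
Let $\Delta$ be a simplex of the dissection. It has vertices of both heights. Say it has a face $\Delta_1$ of dimension $i$ at height one and a face $\Delta_0$ of dimension $m-i$ at height zero.

Choose a vertex in each of these faces, and take the $m$ edge vectors of $\Delta_1$ and $\Delta_0$ issuing from the chosen vertices. Their determinant has absolute value $\Vol\Delta$. So the slice $t\Delta_1+(1-t)\Delta_0$ of $\Delta$ at height $t$ has normalized volume
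\[
\binom mi t^i(1-t)^{m-i}\Vol\Delta.
\]
For $0<t<1$, these slices have disjoint interiors and cover $tP_u+(1-t)P_v$. Now compare with \eqref{mixed}, using that the polynomials $t^i(1-t)^{m-i}$ are linearly independent.
\end{proof}

\section{Degrees of minimal generators}

We keep the notation of 2.2. Thus $p$ is the largest dimension of a face of $Q$ without blue points, and $-1\leq p\leq m-1$. We restate the main results.

\begin{thmmain}\label{thmA}
We have $\deg f\leq\max\{\Vol Q,\ V_1+\cdots+V_{p+1}\}$.
\end{thmmain}

\begin{thmmain}\label{thmB}
We have $\deg f\leq\deg X$ if every edge of $Q$ contains a blue point, if $\dim P_u\leq1$, or if $P_u\cap P_v$ is a point. In general,
\[
\deg f\leq(1+\dim(P_u\cap P_v))\deg X.
\]
\end{thmmain}

The proofs require two definitions and four lemmas.

\begin{defn}\label{defT}
For $z\in\cone(\cB)$, let
\[
\varphi(z)=\min\{\omega(\lambda)\mid\lambda\in\RR_{\geq0}^{\cB},\ \pi(\lambda)=z\}.
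\]
The graph of $\varphi$ over $Q$ is the union of the lower facets of $\widehat Q$. Triangulate each lower facet using points $\hat b$, and project the simplices to $Q$. This gives a dissection $\cT$ of $Q$. We identify each $\sigma\in\cT$ with its set of vertices, and let $\cT_i$ be the set of simplices with exactly $i$ red vertices.

For $\sigma\in\cT$, let $\ell_\sigma$ be the linear function on $M_{\RR}$ that agrees with $\omega$ on $\sigma$.
\end{defn}

The graph of $\ell_\sigma$ supports $\widehat Q$ from below. Hence
\begin{equation}\label{support}
\ell_\sigma\leq\omega\ \text{ on }\cB,\qquad
\ell_\sigma\leq\varphi\ \text{ on }\cone(\cB),\qquad
\ell_\sigma=\varphi\ \text{ on }\cone(\sigma).
\end{equation}
In particular, $1-\ell_\sigma(a)\geq0$ for every red point $a$. The first lemma estimates these numbers when they are summed over $a$ and when they are summed over $\sigma$.

\begin{lem}\label{estimates}
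The following statements hold.
\begin{enumerate}
\item For every $\sigma\in\cT$, we have $\sum_{a\text{ red}}u_a(1-\ell_\sigma(a))\geq D$.
\item The set $\cT_i$ is empty for $i>p+1$.
\item For every red point $a$ and every $0\leq i\leq m$, we have
\[
\sum_{\sigma\in\cT_i}(1-\ell_\sigma(a))\Vol\sigma\leq V_i.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sum equals $D-\ell_\sigma(\pi(u))=D-\ell_\sigma(\pi(v))$, and $\ell_\sigma\leq0$ on the blue points.

(2) Let $\sigma\in\cT_i$ with $i\geq1$, and let $z$ be the barycenter of its red vertices. Then $\varphi(z)=\ell_\sigma(z)=1$. Let $F$ be the face of $Q$ that contains $z$ in its relative interior.

We can write $z$ as a convex combination of all the points of $\cB\cap F$ with positive coefficients. If one of them were blue, this would give $\varphi(z)<1$. So $F$ has no blue point, and $\dim F\leq p$. Since $F$ is a face containing $z$, it contains the $i$ red vertices of $\sigma$. They are affinely independent, so $i\leq p+1$.

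(3) The pyramids with apex $\hat a$ over the facets of $\widehat Q$ not containing $\hat a$ have disjoint interiors and cover $\widehat Q$. Triangulate these facets using points $\hat b$, keeping on the lower facets the triangulations of Definition \ref{defT}. Coning from $\hat a$ gives a dissection of $\widehat Q$.

If $\sigma\in\cT_i$ and $\ell_\sigma(a)<1$, the simplex spanned by $\hat a$ and the lift of $\sigma$ belongs to this dissection. It has $i+1$ vertices of height one. Subtracting $\ell_\sigma$ from the height coordinate shows that its volume is $(1-\ell_\sigma(a))\Vol\sigma$. The other $\sigma\in\cT_i$ contribute zero to the sum. The claim now follows from Lemma \ref{cayley}.
\end{proof}

Next we construct the finite set on which the factors of $x^u$ will act. Each $\sigma\in\cT$ is a basis of $M_{\RR}$. Choose $\eta\in M_{\RR}$ such that no point of $\eta+M$ has an integer coordinate in any of these bases. This is possible because only countably many affine hyperplanes have to be avoided.

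\begin{defn}
For $\sigma\in\cT$, let
\[
\Omega_\sigma=(\eta+M)\cap\Big\{\sum_{b\in\sigma}\lambda_bb\ \Big|\ 0<\lambda_b<1\Big\},
\qquad
\Omega=\bigcup_{\sigma\in\cT}\Omega_\sigma.
\]
A red point $a$ is \emph{admissible} for $z\in\Omega_\sigma$ if $\ell_\sigma(a)<1$.
\end{defn}

The cones over the simplices of $\cT$ have disjoint interiors, so the union is disjoint. Each $\Omega_\sigma$ is a set of representatives for $\eta+M$ modulo $\ZZ\sigma$. Therefore
\begin{equation}\label{count}
\#\Omega_\sigma=\Vol\sigma,\qquad\#\Omega=\Vol Q.
\end{equation}

\begin{lem}\label{step}
Let $z\in\Omega$, and let $a$ be admissible for $z$. Then there are $z'\in\Omega$ and $w\in\NN^{\cB}$ such that
\[
z+a=z'+\pi(w)\qquad\text{and}\qquad\varphi(z')+\omega(w)<\varphi(z)+1.
\]
\end{lem}

\begin{proof}
Say $z\in\Omega_\sigma$. The point $z+a$ lies in $(\eta+M)\cap\cone(\cB)$, hence in $\cone(\tau)$ for some $\tau\in\cT$. Its coordinates in the basis $\tau$ are positive and are not integers. Let $w$ be the vector of their integer parts. Then $z'=z+a-\pi(w)$ lies in $\Omega_\tau$, and \eqref{support} gives
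\[
\varphi(z')+\omega(w)=\ell_\tau(z+a)=\ell_\tau(z)+\ell_\tau(a)\leq\varphi(z)+1.
\]

Suppose equality holds. Then $\ell_\tau(z)=\ell_\sigma(z)$ and $\ell_\tau(a)=1$. The linear function $\ell_\sigma-\ell_\tau$ is nonnegative on $\cone(\sigma)$ and vanishes at the interior point $z$, so it is zero. Hence $\ell_\sigma(a)=1$, which contradicts admissibility.
\end{proof}

\begin{lem}\label{matching}
Suppose $D\geq\max\{\Vol Q,\ V_1+\cdots+V_{p+1}\}$. Then there is a map $\alpha\colon\Omega\to\supp u$ such that $\alpha(z)$ is admissible for each $z$, and $\#\alpha^{-1}(a)\leq u_a$ for each red point $a$.
\end{lem}

\begin{proof}
Take $u_a$ copies of each red point $a$, and join each $z\in\Omega$ to all copies of its admissible points. We need a matching that covers $\Omega$. For $Z\subseteq\Omega$, let $N$ be the set of red points admissible for some element of $Z$. By Hall's marriage theorem (\cite{H}), it suffices to prove that
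\[
\#Z\leq\sum_{a\in N}u_a\qquad\text{for all }Z\subseteq\Omega.
\]

First suppose that $Z$ meets $\Omega_\sigma$ for some $\sigma\in\cT_0$. Then $\ell_\sigma=0$, so $N$ contains every red point. By \eqref{count}, we get $\#Z\leq\Vol Q\leq D=\sum_{a\in N}u_a$.

Otherwise, let $\cT'$ be the set of those $\sigma$ for which $Z$ meets $\Omega_\sigma$. By Lemma \ref{estimates}(2), we have $\cT'\subseteq\cT_1\cup\cdots\cup\cT_{p+1}$. Moreover, $\ell_\sigma(a)=1$ whenever $\sigma\in\cT'$ and $a$ is a red point outside $N$. Using \eqref{count} and parts (1) and (3) of Lemma \ref{estimates}, we obtain
\begin{align*}
D\cdot\#Z
&\leq\sum_{\sigma\in\cT'}\Vol\sigma\sum_{a\in N}u_a(1-\ell_\sigma(a))\\
&\leq\sum_{a\in N}u_a\sum_{i=1}^{p+1}\ \sum_{\sigma\in\cT_i}(1-\ell_\sigma(a))\Vol\sigma\\
&\leq(V_1+\cdots+V_{p+1})\sum_{a\in N}u_a
\ \leq\ D\sum_{a\in N}u_a.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{cycle}
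Under the hypothesis of Lemma \ref{matching}, there is a binomial $x^{u'}-x^w\in I_X$ of degree at most $\Vol Q$ such that $x^{u'}$ divides $x^u$, and $x^w$ shares a variable with $x^v$.
\end{lem}

\begin{proof}
Take $\alpha$ as in Lemma \ref{matching}. For each $z\in\Omega$, apply Lemma \ref{step} with $a=\alpha(z)$. This gives a self-map $z\mapsto z'$ of the nonempty finite set $\Omega$, and such a map has a cycle. So there are distinct points $z_1,\dots,z_k\in\Omega$, with $k\geq1$, and vectors $w^{(1)},\dots,w^{(k)}\in\NN^{\cB}$ such that
\[
z_j+\alpha(z_j)=z_{j+1}+\pi(w^{(j)}),\qquad
\varphi(z_{j+1})+\omega(w^{(j)})<\varphi(z_j)+1,
\]
where $z_{k+1}=z_1$.

Put $x^{u'}=x_{\alpha(z_1)}\cdots x_{\alpha(z_k)}$ and $w=w^{(1)}+\cdots+w^{(k)}$. Since the $z_j$ are distinct, we have $k\leq\Vol Q$, and $x^{u'}$ divides $x^u$.

Adding the $k$ equalities gives $\pi(u')=\pi(w)$. Hence $x^{u'}-x^w\in I_X$ and $|w|=k$. Adding the $k$ inequalities gives $\omega(w)<k$. Therefore $\supp w$ contains a blue point.
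\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $D>\max\{\Vol Q,\ V_1+\cdots+V_{p+1}\}$, and take $u'$ and $w$ from Lemma \ref{cycle}. Then
\[
f=x^{u-u'}(x^{u'}-x^w)+(x^{u-u'+w}-x^v).
\]
The first summand lies in $\mm I_X$ because $|u'|\leq\Vol Q<D$. The second lies in $I_X$ and is divisible by a variable, so it lies in $\mm I_X$ as well. This contradicts the minimality of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{Vfacts} and Lemma \ref{monotone}, each of the numbers $\Vol Q$ and $V_i$ is at most $\deg X$.

If every edge of $Q$ contains a blue point, then so does every face of positive dimension. Thus $p\leq0$, and Theorem \ref{thmA} gives $D\leq\deg X$.

Now consider the point $o=\pi(u)/D=\pi(v)/D$. It lies in the relative interiors of both $P_u$ and $P_v$. A face $F$ of $Q$ without blue points is the convex hull of red points, so it is a face of $P_u$. It cannot contain $o$, since it would then contain $P_v$. Hence $F$ is a proper face of $P_u$, and
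\begin{equation}\label{pbound}
p+1\leq\dim P_u.
\end{equation}
In particular, $\dim P_u\leq1$ implies $p\leq0$, and again $D\leq\deg X$.

Finally, the relative interiors of $P_u$ and $P_v$ meet, and the two polytopes together span an affine space of dimension $m$. So
\[
\dim(P_u\cap P_v)=\dim P_u+\dim P_v-m.
\]
By \eqref{Vfacts} and \eqref{pbound}, a nonzero term $V_i$ of the sum in Theorem \ref{thmA} satisfies $m-\dim P_v\leq i\leq\dim P_u$. There are at most $1+\dim(P_u\cap P_v)$ such terms. This proves the general bound, which includes the case where $P_u\cap P_v$ is a point.
\end{proof}

\begin{rem}
The intersection of the linear spans of $P_u$ and $P_v$ is a quotient of the space of linear relations among the points of $\cB$. Hence $1+\dim(P_u\cap P_v)\leq\codim X$, and Theorem \ref{thmB} refines Sturmfels' bound on $\maxdeg X$. Since also $p+1\leq m\leq\dim X$, we get
\[
\maxdeg X\leq\min\{\dim X,\codim X\}\cdot\deg X.
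\]
\end{rem}

\begin{exmp}
If $X$ is a toric hypersurface, then $P_u\cap P_v$ is a point and $\deg f=\deg X$. So both theorems are sharp in every dimension.

The bound can be nearly attained when $P_u$ and $P_v$ overlap. Let $X\subseteq\PP^3$ be the monomial curve of degree $d\geq4$ whose coordinates $x_0,\dots,x_3$ have exponents $0,1,d-1,d$. The binomials
\[
x_1^ix_3^{d-1-i}-x_0^{i-1}x_2^{d-i}\qquad(2\leq i\leq d-2)
\]
are minimal generators of degree $d-1$. For each of them, $P_u\cap P_v$ is the segment $[1,d-1]$ and $p=0$.
\end{exmp}

\begin{exmp}
For $k\geq6$, let $Y_k\subseteq\PP^5$ be the toric surface of the points
\[
(0,0),\ (0,1),\ (0,3),\ (k-1,0),\ (k,0),\ (1,k-1).
\]
The main family in \cite{HK} consists of projections of these surfaces from a point, and the projection of $Y_6$ violates \eqref{weak}. We check that $\maxdeg Y_k\leq\deg Y_k$ for all $k\geq6$.

Suppose a minimal generator has degree greater than $\deg Y_k$. Apply Theorem \ref{thmB} to both of its monomials. Each color then has three noncollinear points, so all six points occur and $Q$ is a quadrilateral. Moreover, $Q$ has an edge with only red points and an edge with only blue points. These edges are opposite, so one of them lies on a coordinate axis. That edge contains three collinear points of the same color, a contradiction.
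\end{exmp}

\section{Questions}

The only step that loses more than the conjectured bound is Lemma \ref{matching}, where each of the sets $\cT_1,\dots,\cT_{p+1}$ is estimated separately. Our argument uses only steps satisfying the strict inequality of Lemma \ref{step}. It therefore ignores exchanges between red points on a common face without blue points. To prove Conjecture \ref{conj}, it remains to answer the following.

\begin{question}
Let $f=x^u-x^v$ be a minimal generator with $\dim(P_u\cap P_v)\geq1$. Suppose $Q$ has an edge without blue points and an edge without red points. Is $\deg f\leq\Vol Q$?
\end{question}

In Lemma \ref{cycle}, the monomial $x^w$ need not divide $x^v$. So the proof applies to minimal generators, but not to all elements of a reduced Gr\"obner basis. Recall that $x^u-x^v\in I_X$ is \emph{primitive} if no other nonzero binomial $x^{u'}-x^{v'}\in I_X$ satisfies $u'\leq u$ and $v'\leq v$.

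\begin{question}
Does the bound of Theorem \ref{thmA} hold for every primitive binomial?
\end{question}

\end{document}
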